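# Vanishing Collisional Loss at Fixed Dipolar Length in Molecules Dressed by a Traveling Polarization Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stronger dressing fields shield polar molecules better, but they also narrow the range of dipolar lengths that is free of field-linked bound states. Here we show theoretically that a traveling wave of optical polarization, added to one microwave field, removes this trade-off. The wave cancels the dipole-dipole interaction at short distance and preserves its average at long distance. We prove that bound states are absent for dipolar lengths of either sign up to one eighteenth of the value set by the permanent dipole, however strong the drive. For NaCs this window is about $\pm 50{,}000\,a_0$, three times as wide as that demonstrated with double microwave dressing. Within the $J\le1$ rotating-wave model, two- and three-body losses at any point of the window fall faster than every power of the drive strength. For spatially uniform dressing, the window shrinks to zero in the same limit.

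## Introduction

A quantum gas can equilibrate only if its particles survive many collisions. Polar molecules therefore need a repulsive shield, which a blue-detuned microwave field provides [1]. The same field creates an attractive well, whose bound states cause three-body recombination [2]. A second field can cancel the attraction [3–5], and this cancellation led to the Bose-Einstein condensation of NaCs [6]. Yuan *et al.* [7] found that it need not be complete. They measured two- and three-body loss suppression by factors above $10^4$ and $10^3$, with a stability window of dipolar lengths from $-21{,}000\,a_0$ to $12{,}000\,a_0$. Bound states appear at both ends of this window.

Later calculations have reached lower losses. Jóźwiak *et al.* [8] optimized all four parameters of double microwave dressing and found rate coefficients down to $10^{-18}$ cm³/s. Wang [9] combined a microwave field with a Förster resonance and obtained about $10^{-19}$ cm³/s at zero dipolar length. Related schemes are studied in Refs. [10,11]. All of these use spatially uniform fields, so one coefficient controls both the long-range interaction and the short-range well. At a given nonzero dipolar length, the drive can then be raised only until a bound state appears. This threshold constrains the optimization in Ref. [8].

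In this work, we separate the two coefficients by making the induced dipole precess with a phase that depends on position. We prove that the bound-state-free window then stays open at arbitrarily strong drive, while collisional loss tends to zero. The proof includes all partial waves, nonadiabatic transitions, photon-changing collisions and nonadditive forces.

Several ingredients have precedents. Precession at the magic angle cancels dipolar interactions [12], and running lattices modulate spin exchange as a function of distance [13]. Canceling the near field of laser-induced dipoles leaves a $1/r$ interaction [14]. Light has also been proposed for giving polar molecules spin-orbit coupling [15], reshaping their interactions [16] and shielding them [17]. Our contribution is to use the momentum of the dressing light to remove field-linked states at fixed dipolar length, and to prove the resulting bounds.

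## Interaction tuning

We consider identical bosonic molecules of mass $m_{\rm mol}$ and permanent dipole $d_0$. We measure lengths and energies in units of

$$R=\frac{m_{\rm mol}d_0^2}{4\pi\epsilon_0\hbar^2},\qquad E_R=\frac{\hbar^2}{m_{\rm mol}R^2},$$

and set $\hbar=1$. For NaCs, $R=9.3\times10^5\,a_0$ and $E_R/h=0.027$ Hz. As in the universal description of microwave shielding [8], we keep the states $|g\rangle=|J=0\rangle$ and $|m\rangle=|J=1,m\rangle$ and make the rotating-wave approximation at the microwave frequency. Phases are fixed by the polarization vectors $\mathbf e_0=\hat z$ and $\mathbf e_{\pm1}=(\hat x\pm i\hat y)/\sqrt2$.

A uniform microwave field couples $|g\rangle$ to $|m_0\rangle$, with $m_0=0$ for $\pi$ and $m_0=1$ for $\sigma^+$ polarization. Far-detuned light shifts $|0\rangle$ relative to $|\pm1\rangle$. It also couples these states by Raman transitions with the running phase $\varphi=\mathbf q\cdot\mathbf x-\delta t$. We parametrize the resulting internal Hamiltonian as

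$$e^{i\varphi M}\left(\Lambda h+\delta M-\tfrac12q^2M^2\right)e^{-i\varphi M}.\tag{1}$$

Here $\Lambda$ is the overall drive strength, $M=\sum_m(m-m_0)|m\rangle\langle m|-\bar m$, and

$$\begin{aligned}h={}&\Big(v_1|g\rangle\langle m_0|+v_2\sum_\pm|0\rangle\langle\pm1|+{\rm h.c.}\Big)\\&-\Delta_g|g\rangle\langle g|-\Delta_0|0\rangle\langle0|-\sum_\pm(1\pm\nu)|\pm1\rangle\langle\pm1|.\end{aligned}\tag{2}$$

The molecules occupy the highest eigenstate of $h$,

$$|s\rangle=\alpha|g\rangle+\sum_m\beta_m|m\rangle,$$

which has positive amplitudes and whose eigenvalue we set to zero. The constant $\bar m$ is fixed by $\langle s|M|s\rangle=0$. We take the beat frequency $\delta=\nu\Lambda-q^2(m_0+\bar m)$. The states $|\pm1\rangle$ then have equal energies in Eq. (1), so no Zeeman splitting is needed.

Removing the factor $e^{i\varphi M}$ from each molecule gives, with no further approximation,

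$$H=T+\Lambda\sum_jh_j+\sum_{i<j}V_{ij},\qquad T=\sum_j\Big[\tfrac12p_j^2+(\mathbf q\cdot\mathbf p_j)M_j\Big],\tag{3}$$

$$V_{ij}=\frac1{3r^3}\sum_{m,m'}A_{mm'}\,e^{-i(m-m_0)\varphi_i+i(m'-m_0)\varphi_j}\,|m,g\rangle\langle g,m'|+{\rm h.c.}\tag{4}$$

Here $\mathbf r=\mathbf x_i-\mathbf x_j$ has polar angle $\theta$, and $A_{mm'}=\mathbf e_m^*\cdot A\,\mathbf e_{m'}$ with $A=1-3\hat r\hat r$.

The first-order potential $U$ is the average of $\langle ss|V_{ij}|ss\rangle$ over one beat period. Only the terms with $m=m'$ survive. With $u=\mathbf q\cdot\mathbf r$,

$$U=\frac{1-3\cos^2\theta}{r^3}\,\frac{\alpha^2}{3}\Big\{2\beta_0^2\cos(m_0u)-\beta_1^2\cos[(1-m_0)u]-\beta_{-1}^2\cos[(1+m_0)u]\Big\}.\tag{5}$$

Two different coefficients now multiply the dipolar form. For $r\ll1/q$ the coefficient is

$$a_{\rm sr}=\alpha^2(2\beta_0^2-\beta_1^2-\beta_{-1}^2)/3 .$$

On scales beyond $1/q$ it is the average over $u$, which defines the dipolar length $a_{\rm d}$ in the convention of Ref. [7]. For uniform dressing the two coincide.

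We work at short-range compensation, $a_{\rm sr}=0$. Normalization then gives $\beta_0^2=(1-\alpha^2)/3$, and Eq. (5) becomes

$$U=a\,(1-\cos u)\,\frac{1-3\cos^2\theta}{r^3}\times\begin{cases}1&(\pi),\\-[1-2\eta(1+\cos u)]&(\sigma^+),\end{cases}\tag{6}$$

where

$$a=\tfrac29\alpha^2(1-\alpha^2)\le\tfrac1{18},\qquad\eta=\beta_{-1}^2/(2\beta_0^2).$$

Thus $a_{\rm d}=a$ for $\pi$ dressing and $a_{\rm d}=-(1-\eta)a$ for $\sigma^+$ dressing. Every $0<\alpha<1$, and in the $\sigma^+$ case every $0<\eta\le1/4$, can be realized (see Supplementary Material, which also contains all proofs). Together with $a_{\rm d}=0$ at $q=0$, these settings cover

$$-R/18<a_{\rm d}\le R/18.\tag{7}$$

## Limit of uniform dressing

We first make precise why a strong drive requires short-range compensation. The exponent below is the one expected by dimensional analysis of the known $C_3/r^3+C_6/r^6$ potential [5].

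**Proposition 1.** *Suppose that the entrance level of two dressed molecules is nondegenerate and separated by $\Delta$ from all other pair levels, including beat sidebands. Suppose that its first-order potential is $a_{\rm sr}(1-3\cos^2\theta)/r^3+O(1/r)$, with a remainder bounded independently of $\Delta$. There is a numerical constant $C$ such that, for large $\Delta$, the adiabatic potential has a bound state whenever $|a_{\rm sr}|>C\Delta^{-1/4}$.*

The proposition holds for any rotational states, with or without static fields. Under uniform dressing, the bound-state-free window of $a_{\rm d}$ therefore closes at least as fast as $\Delta^{-1/4}$.

For a traveling wave of fixed $q$, it requires only $a_{\rm sr}\to0$. By Eq. (5), this implies $|a_{\rm d}|\le R/18$ in the limit. Equation (7) is thus the widest window that our scheme could retain at strong drive. We now show that it retains all of it.

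## Absence of bound states

The factor $1-\cos u$ softens the singularity of $U$ from $1/r^3$ to $1/r$. We choose $\mathbf q\parallel\hat x$ for $\pi$ dressing and $\mathbf q\parallel\hat z$ for $\sigma^+$ dressing. The factor then vanishes along the most attractive directions. In our units, the relative kinetic energy is $-\nabla^2$.

**Proposition 2.** *Let $W=\max(-U,0)$ be the attractive part of Eq. (6). Every even wave function satisfies*

$$\int W|\psi|^2\,d^3r\le\kappa\,aq\int|\nabla\psi|^2\,d^3r,\tag{8}$$

*with $\kappa=0.249$ for $\pi$ dressing and $\kappa=0.157$ for $\sigma^+$ dressing.*

The fixed choices $q=72/R$ for $\pi$ and $q=108/R$ for $\sigma^+$ dressing give $\kappa aq<1$ throughout the window (7). No potential lying above $U$ can then bind two bosons.

This conclusion already applies at finite drive. By the variational principle, the highest eigenvalue of $\Lambda(h_1+h_2)+V_{12}$ is at least $\langle ss|V_{12}|ss\rangle$. The beat-averaged adiabatic potential therefore lies above $U$, and it has no bound state at any $\Lambda$.

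## Vanishing losses

To bound the losses we need the full dynamics of Eq. (3). We treat the beat phase $\tau=\delta t$ as an additional periodic coordinate [18]. The evolution is then generated by

$$K=-i\delta\,\partial_\tau+H,$$

and squared norms are probabilities averaged over the initial beat phase.

For $N$ colliding molecules, we call $\nu>0$ *admissible* if two conditions hold. First, $2\nu$ is smaller than the gap below the top eigenvalue of $h$. Second, no nonzero eigenvalue of $\sum_{j=1}^Nh_j$ is an integer multiple of $\nu$. All sufficiently small $\nu$ outside a discrete set are admissible.

For a small constant $\zeta$, define the momentum and distance scales

$$k=(\zeta\Lambda)^{1/2},\qquad\rho=(\zeta\Lambda)^{-1/3}.$$

Let $p$ be the $3N$-dimensional momentum and $r_{\min}$ the smallest pair separation. For $r_{\min}<\rho$ we allow any modification of the interaction, including complete absorption, provided that the evolution does not increase the norm.

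**Theorem.** *Fix $N\ge2$, an exponent $0<\mu<1$, and a compensated dressing as above, with fixed $\mathbf q$ and admissible $\nu$. There are constants $\zeta,c>0$ such that the following holds for all large $\Lambda$. Let $\tilde K$ be the self-adjoint operator obtained from $K$ by cutting off momenta above $k$ and separations below $2\rho$, as in Eq. (S3). Let $\Pi$ be its spectral projector onto $[-c\Lambda,c\Lambda]$, and set*

$$\varepsilon=\exp(-c\Lambda^{\mu/6}).$$

*(i) States in this energy range contain almost no close pairs or fast molecules:*

$$\|\mathbb 1(r_{\min}\le4\rho)\,\Pi\|+\|\mathbb 1(|p|\ge k)\,\Pi\|\le\varepsilon.$$

*(ii) Their true evolution follows the lossless one. For all $t\ge0$,*

$$\|(e^{-iKt}-e^{-i\tilde Kt})\,\Pi\|\le\varepsilon(1+t).$$

*(iii) If $N\kappa aq<2$, then $\tilde K$ has no spectrum in $[-k^2,0)$, where zero is the threshold of $N$ free shielded molecules.*

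On slow, widely separated molecules, $\tilde K$ acts as the free operator. The incoming states of a cold collision therefore belong to the range of $\Pi$.

The theorem covers each loss channel. A change of dressed state or an exchange of photons releases an energy of order $\Lambda$, which exceeds $k^2$ because $\zeta$ is small. By (i) and (ii), these processes and short-range absorption together have a probability of at most order $\varepsilon(1+t)$. This holds for two-body and three-body collisions alike.

Recombination into a weakly bound pair releases less energy and needs part (iii). For $N=2$ its condition is $\kappa aq<1$, which holds throughout the window (7). The pair then has no weakly bound state, and the third molecule cannot leave with more than the collision energy. Reducing $q$ by a factor $2/N$ also excludes bound clusters of up to $N$ molecules.

The exponent has a simple origin. Inelastic products have wavelengths of order $1/k$ or less, while the interaction felt outside the barrier varies over distances of order $\rho$. The ratio of these lengths is $k\rho\propto\Lambda^{1/6}$.

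## Access to strong interactions

For NaCs, the two settings give the following ranges.

| Microwave | $\mathbf q$ | Period $2\pi/q$ | Limit of $a_{\rm d}$ | Limit in Ref. [7] |
|---|---|---|---|---|
| $\pi$ | $72\,\hat x/R$ | 4.3 µm | $+51{,}700\,a_0$ | $+12{,}000\,a_0$ |
| $\sigma^+$ | $108\,\hat z/R$ | 2.9 µm | $-51{,}700\,a_0$ | $-21{,}000\,a_0$ |

The negative limit is approached as $\eta\to0$, where the gap of $h$ closes and a stronger drive is needed. The value $\eta=0.03$ already gives $-50{,}000\,a_0$.

The interaction is a modulated dipolar one. For $\pi$ dressing its Fourier transform is

$$\hat U(\mathbf p)=4\pi a\left[\cos^2\theta_{\mathbf p}-\tfrac12\cos^2\theta_{\mathbf p+\mathbf q}-\tfrac12\cos^2\theta_{\mathbf p-\mathbf q}\right].$$

The last two terms are smooth near $\mathbf p=0$. Long-wavelength density variations therefore feel an ordinary dipolar interaction of length $a_{\rm d}$, together with a contact term. Some departure from the pure dipolar form is unavoidable. The proof of Proposition 1 shows that a potential that is purely dipolar beyond a radius $L$ binds once $|a_{\rm d}|/L$ exceeds a constant.

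The factor $1-\cos u$ reaches its mean value after a quarter period along $\mathbf q$, which is 1.1 µm or 0.7 µm. This is about the particle spacing at the density $n=10^{12}$ cm⁻³ of Ref. [7]. At that density $|a_{\rm d}|n^{1/3}$ reaches 2.7 for both signs, compared with 0.6 (dipolar) and 1.1 (antidipolar) there. At much higher densities, nearest neighbors lie within the compensated region and the gain applies only to more distant pairs.

## Discussion and Outlook

We have shown that a large dipolar length is compatible with arbitrarily small collisional loss and no field-linked states. The main advance over Refs. [7–11] is that the tuning range no longer shrinks as the shield is strengthened.

The loss theorem is asymptotic. We have not evaluated its constants, and we claim no rate coefficient at a particular laboratory setting. The four-level model also requires couplings well below the rotational constant, which limits $\Lambda$ for a given species. At fixed Rabi frequency $\Lambda\propto m_{\rm mol}^3d_0^4$, so the limit is best approached with heavy, strongly polar molecules. For NaCs, $\Lambda E_R/h=4$ MHz corresponds to $\Lambda=1.5\times10^8$.

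The experimental cost is a tensor light shift comparable to the microwave coupling. A polarizability anisotropy of $10^3$ atomic units gives about 20 Hz per W/cm², so shifts of several MHz need $10^5$ to $10^6$ W/cm². Photon scattering and beam inhomogeneity lie outside our model and would have to be controlled. Periods of several micrometers permit mid-infrared light, far from electronic transitions. Coupled-channels calculations for Eq. (3) would determine the smallest intensity that reaches a given lifetime.

---

## Supplementary Material

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\Lambda$.

**Dressing parameters.** Choose $0<\alpha<1$ and a small $\nu>0$, and set $\beta_0^2=(1-\alpha^2)/3$. For $\pi$ dressing take

$$\beta_{\pm1}=\beta_0\frac{1\mp\nu}{\sqrt{1+\nu^2}},\qquad v_1=1.$$

For $\sigma^+$ dressing take

$$\beta_{-1}^2=2\eta\beta_0^2,\qquad\beta_1^2=2(1-\eta)\beta_0^2,\qquad v_1=\frac{(1+\nu)\beta_1-(1-\nu)\beta_{-1}}{\alpha}.$$

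In both cases $a_{\rm sr}=0$. Now set

$$v_2=\frac{(1-\nu)\beta_{-1}}{\beta_0},\qquad\Delta_g=\frac{v_1\beta_{m_0}}{\alpha},\qquad\Delta_0=\frac{(1-m_0)v_1\alpha+v_2(\beta_1+\beta_{-1})}{\beta_0}.$$

Substitution gives $h|s\rangle=0$. The couplings $v_1$ and $v_2$ are positive and connect all four states. By the Perron-Frobenius theorem, the positive eigenvector $|s\rangle$ is the nondegenerate top state.

The construction also works at $\nu=0$, so the gap exceeds $2\nu$ for small $\nu$. Each nonzero eigenvalue $-G(\nu)$ of $\sum_jh_j$ is Lipschitz in $\nu$ and bounded away from zero. Hence $G(\nu)/\nu$ is strictly decreasing for small $\nu$, and it is an integer only on a discrete set. This proves the claim about admissibility.

**Generating the polarization wave.** In the Cartesian basis of $J=1$, the shift from far-detuned light is a scalar plus a multiple of ${\rm Re}(E_aE_b^*)$. Write $(\mathbf a\mathbf b)=\mathbf a\otimes\mathbf b+\mathbf b\otimes\mathbf a$. The Raman term of Eq. (1) is proportional to

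$$(\hat z\hat x)\cos\varphi-(\hat z\hat y)\sin\varphi.$$

Two beams with wave-vector difference $\mathbf q$, frequency difference $\delta$ and linear polarizations $\mathbf a,\mathbf b$ contribute $(\mathbf a\mathbf b)\cos(\varphi+\varphi_0)$, with adjustable $\varphi_0$. Pairs at well-separated optical frequencies add.

Let $\mathbf n\perp\mathbf q$ be the normal to the plane of a pair. Polarizing both beams along $\mathbf n$ gives $(\mathbf n\mathbf n)$. Polarizing one along $\mathbf n$ and the other in the plane, and adding a second pair with the roles exchanged, gives a multiple of $(\mathbf n\hat q)$.

For $\mathbf q\parallel\hat z$, both required tensors are of the second type. For $\mathbf q\parallel\hat x$, the tensor $(\hat z\hat x)$ is of the second type. The tensor $(\hat z\hat y)$ is a difference of two of the first type, with $\mathbf n=(\hat z\pm\hat y)/\sqrt2$. Four pairs thus suffice in either case. Their noninterfering terms form a uniform tensor, which further uniform beams can complete to the required axial shift.

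**Proof of Proposition 1.** The dipole-dipole operator has norm at most $2/r^3$. Where this is below $\Delta/4$, the entrance level moves by at most $\Delta/4$. The resolvent on the remaining levels then has norm at most $2/\Delta$. The adiabatic potential is therefore at most

$$a_{\rm sr}\frac{1-3\cos^2\theta}{r^3}+\frac{8}{\Delta r^6}+O(1/r).$$

Fix a normalized, smooth, even function $\psi$ supported in the part of $1<r<2$ where the first term is negative. The trial state $L^{-3/2}\psi(\mathbf r/L)$ has energy at most

$$\frac{C}{L^2}-\frac{c|a_{\rm sr}|}{L^3}+\frac{8}{\Delta L^6}+O(1/L).$$

Take $L=\Delta^{-1/4}$, for which $2/L^3\le\Delta/4$ at large $\Delta$. The energy is negative once $|a_{\rm sr}|/L$ exceeds a numerical constant. ∎

**Proof of Proposition 2.** For $\eta\le1/4$, the square bracket in Eq. (6) lies between 0 and 1. Hence

$$W\le a\,[1-\cos(qr\xi)]\,Y/r^3,\qquad\xi=|\hat q\cdot\hat r|,$$

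with $Y=(3\cos^2\theta-1)_+$ for $\pi$ and $Y=(1-3\cos^2\theta)_+$ for $\sigma^+$ dressing. Split $\psi=\psi_0+\psi_2$ into its $s$-wave part and its part with $\ell\ge2$.

For $\psi_0$ we use Bargmann's argument [19]. The Cauchy-Schwarz inequality applied to $\psi_0(r)=-\int_r^\infty\psi_0'$ gives $|\psi_0(r)|^2\le\|\nabla\psi_0\|^2/(4\pi r)$. Since $\int_0^\infty(1-\cos x)\,x^{-2}dx=\pi/2$,

$$\int W|\psi_0|^2\le aq\,\frac\pi2\langle\xi Y\rangle\,\|\nabla\psi_0\|^2,$$

where the brackets denote the angular average.

For $\psi_2$ we use $1-\cos x\le0.725|x|$. (The maximum of the ratio is 0.7246, at $\tan(x/2)=x$.) Hardy's inequality for $\ell\ge2$ reads $\|\nabla\psi_2\|^2\ge\frac{25}4\|\psi_2/r\|^2$. Together they give

$$\int W|\psi_2|^2\le0.116\,aq\,\max(\xi Y)\,\|\nabla\psi_2\|^2.$$

Now $\|W^{1/2}\psi\|\le\|W^{1/2}\psi_0\|+\|W^{1/2}\psi_2\|$, and the two gradients are orthogonal. The Cauchy-Schwarz inequality then gives Eq. (8) for any

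$$\kappa\ge\tfrac\pi2\langle\xi Y\rangle+0.116\max(\xi Y).$$

For $\sigma^+$ dressing, $\langle\xi Y\rangle=\int_0^{1/\sqrt3}z(1-3z^2)\,dz=1/12$ and $\max(\xi Y)=2/9$. The right-hand side is $0.1309+0.0258<0.157$.

For $\pi$ dressing, $\max(\xi Y)=4\sqrt2/9$ and

$$\tfrac\pi2\langle\xi Y\rangle=\int_{1/\sqrt3}^1\sqrt{1-z^2}\,(3z^2-1)\,dz=\frac{5\sqrt2}{24}-\frac18\arccos\frac1{\sqrt3}.$$

The right-hand side is $0.1752+0.0729<0.249$. ∎

**Repulsive barrier.** The remaining paragraphs prove the theorem. Write $K=\Lambda K_0+T+\sum V_{ij}$, with

$$K_0=-i(\delta/\Lambda)\partial_\tau+\sum_jh_j.$$

Its eigenvalues are $n\delta/\Lambda-G$, where $n$ is an integer and $-G\le0$ is an eigenvalue of $\sum_jh_j$. Recall that $\delta/\Lambda\to\nu$. By admissibility, the kernel of $K_0$ consists of $\tau$-independent states with all molecules in $|s\rangle$. The rest of its spectrum stays a fixed distance from zero for large $\Lambda$. Let $P$ project onto the kernel and let $Q=1-P$.

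For real weights $f_{ij}$, put $\tilde V=\sum_{i<j}f_{ij}V_{ij}$ and $S=\sum_{i<j}f_{ij}^2r_{ij}^{-6}$. We claim that, at every configuration,

$$-P\tilde VQK_0^{-1}Q\tilde VP\ge cS.\tag{S1}$$

The left side is a sum of squared amplitudes divided by $G-n\delta/\Lambda$. By Eq. (4), only $|n|\le2$ occurs.

For $G=0$, the amplitudes are Fourier coefficients of the real function $\langle s\cdots s|\tilde V|s\cdots s\rangle$. The terms $n$ and $-n$ therefore cancel exactly. For $G>0$, all denominators are positive and bounded. We may thus discard the terms in which only one molecule leaves $|s\rangle$, which contain the nonadditive forces.

A state in which both $i$ and $j$ leave $|s\rangle$ is reached only through $V_{ij}$. It remains to bound this part of $r^3V_{ij}|ss\rangle$ from below, in mean square over $\tau$. Return to the frame of Eq. (1), where the $J=1$ part of the shielded state is $\boldsymbol\beta(\varphi)=\sum_me^{i(m-m_0)\varphi}\beta_m\mathbf e_m$. In that frame

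$$r^3V_{ij}|ss\rangle=\frac\alpha3\Big(|A\boldsymbol\beta(\varphi_j),\,g\rangle+|g,\,A\boldsymbol\beta(\varphi_i)\rangle\Big).\tag{S2}$$

Project one molecule onto the $J=1$ states orthogonal to its own $\boldsymbol\beta$, and the other onto the complement of $|s\rangle$. This shows that the part in question can vanish only if

$$A\boldsymbol\beta(\varphi_j)\parallel\boldsymbol\beta(\varphi_i)\quad\text{and}\quad A\boldsymbol\beta(\varphi_i)\parallel\boldsymbol\beta(\varphi_j).$$

In that case $\boldsymbol\beta(\varphi_i)$ is an eigenvector of $A^2=1+3\hat r\hat r$. If this held for all $\tau$, continuity would confine $\boldsymbol\beta(\varphi)$ to one of the two eigenspaces of $A^2$. But these vectors span $\mathbb C^3$, because all $\beta_m$ are nonzero.

The mean square is therefore positive. It is a continuous function of $\hat r$ and $\varphi_i-\varphi_j$ on a compact set, so its minimum is positive. This proves Eq. (S1).

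**Reference operator.** Fix $\mu<\mu'<1$. Choose a function $0\le f\le1$ with $f(x)=0$ for $x\le1$, $f(x)=1$ for $x\ge2$, and $|f^{(n)}|\le C^{n+1}(n!)^{1/\mu'}$. Such Gevrey cutoffs exist because $\mu'<1$. Set $f_{ij}=f(r_{ij}/\rho)$ and $\chi=f(|p|/k)$, and define

$$\tilde K=\Lambda K_0+X,\qquad X=\tilde T+\tilde V+Z,\tag{S3}$$

$$\tilde T=(1-\chi)T+\tfrac12k^2\chi,\qquad Z=k^2\sum_{i<j}(1-f_{ij}).$$

Since $\rho^{-3}=k^2$, we have $\|X\|\le Ck^2=C\zeta\Lambda$ for large $\Lambda$, with $C$ independent of $\zeta$. In particular, $\tilde K$ is self-adjoint.

Because $\langle s|M|s\rangle=0$,

$$PXP=T_0+\tilde U+Z,\qquad\tilde U=\sum_{i<j}f_{ij}U(\mathbf r_{ij}),$$

$$T_0=\tfrac12(1-\chi)p^2+\tfrac12\chi k^2\ge\tfrac12\min(p^2,k^2).$$

Compensation gives $|U|\le aq^2/r$. Hence $\|\tilde U\|\le C/\rho=O(\Lambda^{1/3})$.

**Elimination of unshielded channels.** For real $|E|\le k^2$, let $D=Q(\tilde K-E)Q$ and $B=QXP$. For small $\zeta$, a Neumann series on the range of $Q$ gives

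$$\|D^{-1}-(\Lambda K_0)^{-1}\|\le C\zeta/\Lambda.$$

By block inversion, $\tilde K-E$ is invertible whenever the Feshbach operator

$$F(E)=PXP-E-B^\dagger D^{-1}B$$

is invertible. In that case

$$\|(\tilde K-E)^{-1}\|\le\|D^{-1}\|+\big(1+\|B\|\,\|D^{-1}\|\big)^2\,\|F(E)^{-1}\|.\tag{S4}$$

The scalars $T_0$ and $Z$ commute with $P$. Thus $B=B_V+B_M$, where $B_V=Q\tilde VP$ and $B_M=(1-\chi)\sum_j(\mathbf q\cdot\mathbf p_j)QM_jP$. These satisfy $B_V^\dagger B_V\le CS$ and $B_M^\dagger B_M\le CT_0$.

By Eq. (S1),

$$-B_V^\dagger D^{-1}B_V\ge(c-C\zeta)S/\Lambda.$$

We now fix $\zeta$ so small that this coefficient is positive. The cross terms between $B_V$ and $B_M$ have expectation at most $C\Lambda^{-1}\|B_V\psi\|\,\|B_M\psi\|$. This is at most half of the positive term plus $C\langle T_0\rangle/\Lambda$. We conclude that

$$F(E)\ge(1-C/\Lambda)\,T_0+\tilde U+Z+cS/\Lambda-E.\tag{S5}$$

**Proof of (iii).** Let $\tilde W=\sum f_{ij}W(\mathbf r_{ij})$, so that $\tilde U\ge-\tilde W$. Bosonic states in the range of $P$ are even in each pair coordinate, so Proposition 2 applies to each pair. As in the Hall-Post inequalities [20], we use

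$$\sum_{i<j}\tfrac14(\mathbf p_i-\mathbf p_j)^2\le\tfrac N4p^2.$$

This gives $\tilde W\le b\,p^2/2$ with $b=N\kappa aq/2<1$. We also have $\tilde W\le C/\rho$.

Split a state into its parts with $|p|\le k$ and $|p|>k$. Use the first bound on the first part and the second bound on the second. Combining them as in the proof of Proposition 2 yields

$$\tilde W\le\Big(b+\frac{C}{\rho k^2}\Big)T_0=\big(b+O(\Lambda^{-2/3})\big)T_0.$$

For large $\Lambda$, Eq. (S5) then gives $F(E)\ge-E$. Hence $\tilde K-E$ is invertible for $-k^2\le E<0$. ∎

**Proof of (i).** We use exponential weights, following Combes and Thomas [21]. The argument is run twice, with the following indicator functions $I$ and weights $w$:

$$I=\mathbb 1(|p|\le k/2),\qquad w=\sigma\,[\rho\,(|p|-k/2)_+]^\mu,$$

$$I=\mathbb 1(r_{\min}\ge5\rho),\qquad w=\sigma\,[k\,(5\rho-r_{\min})_+]^\mu.$$

In both cases $e^wI=I$. We truncate the first weight at a finite height and remove the truncation at the end by monotone convergence.

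*Step 1: opening a gap.* Add the scalar $k^2I$ to $X$. This leaves $B$ unchanged and preserves the form of the bound on $\|X\|$. Equation (S5) therefore holds with $k^2I$ added to its right side.

In the first case, $T_0\ge k^2/8$ wherever $I=0$. In the second case, wherever $I=0$ some pair has $r_{ij}<5\rho$, and so

$$Z+cS/\Lambda\ge k^2(1-f_{ij})+cf_{ij}^2(5\rho)^{-6}/\Lambda\ge c'\Lambda.$$

Since $\|\tilde U\|=o(\Lambda)$, the Feshbach operator at $E=0$ is at least $c\Lambda$ in both cases. By Eq. (S4), the operator $\mathcal G=(\tilde K+k^2I)^{-1}$ satisfies $\|\mathcal G\|\le C_1/\Lambda$.

*Step 2: inserting the weight.* Suppose that an operator $O$ is a superposition of translations by $y$ with matrix coefficients $o(y)$. If translation by $y$ changes $w$ by at most $\omega(y)$, then

$$\|e^wOe^{-w}-O\|\le\int\|o(y)\|\,\big(e^{\omega(y)}-1\big)\,dy.\tag{S6}$$

The position weight commutes with every term except $\tilde T$. The operator $\tilde T-k^2/2$ is $k^2$ times a compactly supported Gevrey function of $p/k$, with bounds uniform in $\Lambda$. Its kernel is therefore at most $Ck^{2+3N}e^{-c|ky|^{\mu'}}$. For this weight, $\omega(y)\le C\sigma|ky|^\mu$.

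The momentum weight commutes with every term except $\tilde V+Z$. Each pair term is $k^2$ times a function of $\mathbf r/\rho$, either $f(r)A/r^3$ or $1-f(r)$, multiplied by phases that shift $p$ by $O(q)$. Derivatives of these functions of order $n\ge1$ have $L^1$ norms at most $C^{n+1}(n!)^{1/\mu'}$. Optimizing over $n$ bounds their three-dimensional Fourier transforms by $C|y|^{-1}e^{-c|y|^{\mu'}}$. The Fourier component $y$ changes $w$ by at most $C\sigma(|y|+1)^\mu$, because $q\rho\le1$ for large $\Lambda$.

Since $\mu<\mu'$, dominated convergence applies to Eq. (S6) in both cases. It shows that $\|e^wXe^{-w}-X\|/\Lambda\to0$ as $\sigma\to0$, uniformly in large $\Lambda$. Fix $\sigma$ so that this ratio is below $1/(2C_1)$. A Neumann series then gives

$$\|e^w\mathcal Ge^{-w}\|\le2C_1/\Lambda.$$

*Step 3: bounding the projector.* Let $\Pi$ project onto $|\tilde K|\le E_0$, with $E_0=\Lambda/(4C_1)$. The identity $\Pi=\mathcal G\,(k^2I\,\Pi+\Pi\tilde K\Pi)$ gives

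$$\|e^w\Pi\|\le\frac{2C_1}\Lambda\big(k^2+E_0\|e^w\Pi\|\big).$$

Hence $\|e^w\Pi\|\le4C_1\zeta$. The position weight is at least $\sigma(k\rho)^\mu$ for $r_{\min}\le4\rho$. The momentum weight is at least $\sigma(\rho|p|/2)^\mu$ for $|p|\ge k$. With $k\rho=(\zeta\Lambda)^{1/6}$, we obtain

$$\|\mathbb 1(r_{\min}\le4\rho)\,\Pi\|+\|(1+p^2)\,\mathbb 1(|p|\ge k)\,\Pi\|\le e^{-c\Lambda^{\mu/6}},\tag{S7}$$

where powers of $\Lambda$ have been absorbed by lowering $c$. The bound remains true for any smaller energy interval. ∎

**Proof of (ii).** Let $\Theta=\prod_{i<j}f(r_{ij}/2\rho)$. It vanishes for $r_{\min}\le2\rho$ and equals one for $r_{\min}\ge4\rho$. On its support, $Z=0$ and $\tilde V$ is the true interaction. For a normalized state $\Phi$ in the range of $\Pi$, it follows that

$$(K\Theta-\Theta\tilde K)\Phi=\Theta(T-\tilde T)\Phi+[T,\Theta]\Phi.$$

The operator $T-\tilde T$ is supported on $|p|\ge k$ and bounded there by $Cp^2$. Equation (S7) therefore controls the first term.

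The commutator is a first-order differential operator. Its coefficients are supported in $r_{\min}\le4\rho$, and they and their derivatives are bounded by powers of $\Lambda$. For any such coefficient $\gamma$, integration by parts gives

$$\|\gamma\nabla\Phi\|^2\le\Lambda^C\,\|\mathbb 1(r_{\min}\le4\rho)\Phi\|\;\|(1+p^2)\Phi\|.$$

Equation (S7) bounds the first norm, and it shows that the second is at most $C\Lambda$. After lowering $c$,

$$\|(K\Theta-\Theta\tilde K)\Pi\|\le e^{-c\Lambda^{\mu/6}}.$$

The evolution $e^{-iKt}$ is a contraction, and $e^{-i\tilde Kt}$ preserves the range of $\Pi$. Duhamel's formula therefore gives

$$\|(e^{-iKt}\Theta-\Theta e^{-i\tilde Kt})\Pi\|\le t\,e^{-c\Lambda^{\mu/6}}.$$

Removing the two factors $\Theta$ costs at most $2\|(1-\Theta)\Pi\|$, which Eq. (S7) controls. Lowering $c$ once more completes the proof. ∎
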